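\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Free subgroups in Ore extensions of fields]{An elementary construction of free subgroups in quotient rings of Ore extensions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=K(x;\sigma,\delta)$ be the quotient division ring of an Ore extension of a field $K$. Bell and Gon\c calves showed that $D^*$ has a free subgroup of rank two whenever $D$ is noncommutative. We give a short proof of their theorem, the same in every characteristic, which exhibits free generators. It uses neither Hrushovski's theorem on Frobenius, nor reduction modulo $p$, nor the Tits alternative.
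\end{abstract}

\subjclass[2020]{12E15, 16K40, 20E05}
\keywords{Division rings, free groups, Ore extensions, valuations}

\maketitle

\section{Introduction}
Let $D$ be a noncommutative division ring with multiplicative group $D^*$. Lichtman \cite{Li77} conjectured that $D^*$ always has a free subgroup of rank two. This follows from the Tits alternative when $D$ has finite dimension over its centre \cite{Li78, Gon}, and Chiba \cite{Chi} proved it when the centre is uncountable. The general case appears to be open (see \cite{CH}). This note concerns the division rings that come from Ore extensions of fields.

Let $\sigma$ be an automorphism of a field $K$, and let $\delta$ be a $\sigma$-derivation, that is, an additive map $K\to K$ with $\delta(fg)=\delta(f)g+\sigma(f)\delta(g)$. The Ore extension $K[x;\sigma,\delta]$ consists of the polynomials $\sum f_ix^i$ with $f_i\in K$, multiplied according to $xf=\sigma(f)x+\delta(f)$. We write $K(x;\sigma,\delta)$ for its quotient division ring, and we omit $\delta$ when it is zero. Our aim is a new proof of the following result.

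\begin{theorem}[Bell and Gon\c calves {\cite[Theorem 1.1]{BG}}]
\label{thm:main}
For every field $K$, automorphism $\sigma$ and $\sigma$-derivation $\delta$, either $K(x;\sigma,\delta)$ is commutative or its multiplicative group has a free subgroup of rank two.
\end{theorem}

We also recover the sharper form that \cite{BG} gives when $\delta=0$ (Theorem \ref{thm:aut} below).

The hard case, which had been left open in \cite{BG16}, is that of an automorphism of infinite order of a finitely generated field. Here $\sigma$ is a birational self-map of a variety, and one has to control all of its iterates at once. The proof in \cite{BG} reduces to positive characteristic, finds a periodic point by means of a deep theorem of Hrushovski \cite{Hr}, applies the Tits alternative at that point, and lifts the resulting free group.

We work with divisors rather than points. The degree of the field of constants of a prime divisor does not change along an orbit, and a birational map contracts only finitely many divisors. So a divisor with a large field of constants is never contracted. This quickly yields a divisor with infinite orbit (Lemma \ref{lem:wander}). If $b\in K$ has a simple zero along it, then, after $x$ and $\sigma$ have been replaced by $x^m$ and $\sigma^m$ for some $m$, the elements
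\begin{equation}
\label{eq:pair}
\sigma(b)\qquad\text{and}\qquad (x-1)\,\frac{b}{\sigma(b)}\,(x-1)^{-1}
\end{equation}
are free generators. The same formula works when $\sigma$ has finite order $m$, with $b=x^m-a$ for a suitable $a\in K$. Beyond basic algebra, we use only three textbook facts about divisors, which are listed in \S\ref{sec:inf}.

The closest earlier work is that of Bell and Rogalski \cite{BR} on free subalgebras. Following Makar-Limanov \cite{ML}, they derive freeness from the insolubility of equations $\sigma(u)-u=f$, and they prove insolubility by following the poles of $u$ along the orbit of a valuation \cite[Theorem 2.2 and Lemma 2.4]{BR}. Lemma \ref{lem:crit} and Proposition \ref{prop:inf} adapt these two ideas to groups. Lemma \ref{lem:wander} is modelled on \cite[Proposition 3.3]{BR}, where contracted divisors are avoided by assuming that the base field is uncountable or that the map is regular. What we add is the use of fields of constants, which removes that assumption, and the pair \eqref{eq:pair}. Our treatment of finite order is a ping-pong argument with valuations, a standard method (see, for example, \cite{GMS}). For infinitely generated fields we combine the argument of \cite[Proposition 3.2]{BR} with that of Magnus \cite{Mag}, much as in \cite{BG} and \cite[Theorem 2.5]{HB}.

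The paper is arranged as follows. In \S\ref{sec:pre} we fix notation and prove a criterion for a product to be different from $1$. Automorphisms of finite order are treated in \S\ref{sec:fin}, and automorphisms of infinite order of finitely generated fields in \S\ref{sec:inf}. In \S\ref{sec:main} we deduce Theorem \ref{thm:main}.

\section{Preliminaries}
\label{sec:pre}
Throughout, $k$ is the prime field of $K$. Until the proof of Theorem \ref{thm:main} we take $\delta=0$ and write
\[
R=K[x;\sigma],\qquad D=K(x;\sigma),\qquad y=x-1,\qquad \Delta(f)=\sigma(f)-f.
\]
Thus
\begin{equation}
\label{eq:comm}
yf=\sigma(f)y+\Delta(f)\qquad\text{for } f\in K.
\end{equation}
If $m\neq0$ and $L$ is a subfield of $K$ with $\sigma^m(L)=L$, then $D$ contains $L(x^m;\sigma^m)$, so it is enough to find a free subgroup there.

By an \emph{alternating word} in two elements $g,h$ of a group we mean a product $g^{i_1}h^{j_1}\cdots g^{i_n}h^{j_n}$ with $n\ge1$ and all exponents nonzero. If no alternating word equals $1$, then $g$ and $h$ are free generators. Indeed, a nontrivial reduced word is conjugate to an alternating word or to a power of a generator, and $g^i=1$ or $h^j=1$ would give $g^ihg^ih^{-1}=1$ or $gh^jg^{-1}h^j=1$.

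\begin{lemma}
\label{lem:crit}
Let $n\ge1$, let $g_1,\ldots,g_n\in K$, and let $f_1,\ldots,f_n\in K\setminus\Delta(K)$. Then
\[
w_n:=(g_n+f_ny^{-1})\cdots(g_1+f_1y^{-1})\neq1.
\]
\end{lemma}

\begin{proof}
Put $M_0=R$, and let $M_n$ be the left $K$-subspace of $D$ spanned by $M_{n-1}$ and $y^{-1}M_{n-1}$. By \eqref{eq:comm} and induction, $yM_n\subseteq M_n$. Hence $y$ acts on $M_n/M_{n-1}$, and it kills the classes of the elements of $y^{-1}M_{n-1}$, which span this quotient.

We show by induction that $w_n\in M_n\setminus yM_n$. This holds for $w_0:=1$. If it holds for $n-1$, then the class $e$ of $y^{-1}w_{n-1}$ in $M_n/M_{n-1}$ is nonzero, and $w_n$ lies in $M_n$ and has class $f_ne$. Extend $e$ to a $K$-basis $\{e_\lambda\}$ of $M_n/M_{n-1}$ consisting of elements killed by $y$. For $u_\lambda\in K$, equation \eqref{eq:comm} gives
\[
y\sum u_\lambda e_\lambda=\sum\Delta(u_\lambda)e_\lambda,
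\]
and this is never $f_ne$, because $f_n\notin\Delta(K)$. So $w_n\notin yM_n$, which completes the induction. Finally, $f_ne\neq0$, so $w_n\notin M_{n-1}$, whereas $1\in M_{n-1}$.
\end{proof}

As in \cite{BG}, an element of $D^*$ is called \emph{pro-unipotent} if it equals $(1+r)(1+s)^{-1}$ for some $r,s\in xR$. We shall deduce Theorem \ref{thm:main} from the following statement, which is \cite[Theorem 2.4]{BG}.

\begin{theorem}
\label{thm:aut}
If $\sigma$ is not the identity, then $K(x;\sigma)^*$ has a free subgroup of rank two. Its generators can be taken to be pro-unipotent.
\end{theorem}

The second assertion is a formal consequence of the first, and we leave it until \S\ref{sec:main}.

\section{Theorem \ref{thm:aut} when $\sigma$ has finite order}
\label{sec:fin}
In this case the valuations we need come from a central power of $x$.

\begin{proposition}
\label{prop:fin}
If $\sigma$ has finite order $m\ge2$, then $D^*$ has a free subgroup of rank two.
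\end{proposition}

\begin{proof}
Let $a$ be a primitive element of $K$ over the fixed field of $\sigma$, so that the elements $\sigma^n(a)$, $n\in\Z/m\Z$, are distinct and different from $0$ and $1$. The element $T=x^m$ is central, $\sigma$ extends to the rational function field $K(T)$ by fixing $T$, and $D=\bigoplus_{n=0}^{m-1}K(T)x^n$. For $f\in K(T)$, let $v_n(f)$ be the order of vanishing of $f$ at $T=\sigma^n(a)$. Then $v_{n+1}(\sigma(f))=v_n(f)$ and $v_n(T)=v_n(T-1)=0$. Put
\[
b=T-a,\qquad c=\sigma(b),\qquad d=b/\sigma(b).
\]
We have
\begin{equation}
\label{eq:cd}
v_1(c)=1,\qquad v_0(d)=1,\qquad v_1(d)=-1,\qquad\text{and all other $v_n(c)$, $v_n(d)$ are $0$.}
\end{equation}

For $z=\sum_{n=0}^{m-1}z_nx^n\in D^*$ put $\nu_n(z)=v_n(z_n)\in\Z\cup\{\infty\}$, and let $S(z)\subseteq\Z/m\Z$ be the set of indices at which $\nu_n(z)$ is least. Since $\nu_n(fz)=v_n(f)+\nu_n(z)$ for $f\in K(T)^*$, and $\nu_{n+1}(xz)=\nu_n(z)$, the following hold for all nonzero integers $i$ and $j$.
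\begin{enumerate}
\item If $S(z)=\Z/m\Z$ or $z=1$, then $S(d^jz)$ is $\{0\}$ or $\{1\}$, by \eqref{eq:cd}.
\item If $S(z)=\{s\}$, then $S(yz)=S(xz-z)=\{s,s+1\}$.
\item If $S(z)$ is $\{0,1\}$ or $\{1,2\}$, then $S(c^iz)$ is a singleton, because $c^i$ changes $\nu_1$ and no other $\nu_n$.
\item If $S(z)$ is a singleton, then $S(y^{-1}z)=\Z/m\Z$, because $y^{-1}=(T-1)^{-1}(1+x+\cdots+x^{m-1})$.
\end{enumerate}
Applying these rules in turn, starting from $z=1$, we find that every nonempty product $w$ of factors $y^{-1}c^iyd^j$ has $S(w)=\Z/m\Z$. As $S(1)=\{0\}$, no alternating word in $y^{-1}cy$ and $d$ equals $1$. So these two elements are free generators, as are their conjugates $c$ and $ydy^{-1}$.
\end{proof}

\section{Theorem \ref{thm:aut} when $K$ is finitely generated and $\sigma$ has infinite order}
\label{sec:inf}
In this section $K$ is finitely generated over $k$ and $\sigma$ has infinite order. Choose a normal integral projective $k$-scheme $X$ with function field $K$, and let $\mathcal P$ be the set of discrete valuations of $K$ given by the prime divisors of $X$. We call $v\in\mathcal P$ a zero of $f$ if $v(f)>0$, and a pole if $v(f)<0$. We use the following standard facts (see \cite[\S I.4, \S II.5 and \S II.6]{Har}).
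\begin{enumerate}[(a)]
\item Each $f\in K^*$ has finitely many zeros and poles. If $f$ has no zero, then it is algebraic over $k$.
\item Each $v\in\mathcal P$ is trivial on $k$, and its residue field is finitely generated over $k$.
\item For all but finitely many $v\in\mathcal P$, both $v\circ\sigma$ and $v\circ\sigma^{-1}$ lie in $\mathcal P$. This is because $\sigma$ induces an isomorphism between two dense open subsets of $X$, and each of these misses only finitely many prime divisors.
\end{enumerate}

\begin{lemma}
\label{lem:wander}
There is a $v\in\mathcal P$ such that, for each $f\in K^*$, we have $v(\sigma^n(f))=0$ for all but finitely many $n\in\Z$.
\end{lemma}

\begin{proof}
For $v\in\mathcal P$, let $\deg v$ be the degree over $k$ of the algebraic closure of $k$ in the residue field of $v$. It is finite by (b). Choose $N\ge2$ greater than the degree of each of the finitely many exceptions in (c), and put
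\[
\mathcal G=\{v\in\mathcal P:\deg v\ge N\}.
\]
The residue fields of $v$ and $v\circ\sigma^{\pm1}$ are isomorphic, so $v\mapsto v\circ\sigma$ is a permutation of $\mathcal G$. By (a), any $v\in\mathcal G$ with infinite orbit has the required property. Suppose then that every orbit in $\mathcal G$ is finite.

Since $K$ is finitely generated and $\sigma$ has infinite order, some $a\in K$ has an infinite $\sigma$-orbit. In particular, $a$ is transcendental over $k$. As $k$ is $\mathbb Q$ or a finite field, there are distinct monic irreducible polynomials $p,q\in k[t]$ of the same degree, at least $N$. Let $f\in K$ be transcendental over $k$. At a zero of $p(f)$ or $q(f)$, the residue of $f$ is a root of $p$ or $q$, so such a zero lies in $\mathcal G$. At a pole of $f$, the poles of $p(f)$ and $q(f)$ have the same order. Thus all zeros and poles of $p(f)/q(f)$ lie in $\mathcal G$. This applies to the transcendental element
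\[
g=p(a)/q(a)
\]
and to each $\sigma^n(g)$. By (a) we may also choose a zero $w$ of $p(g)$. Then $w\in\mathcal G$, and the residue $\bar g$ of $g$ at $w$ is a root of $p$, hence nonzero.

Let $\tau$ be a positive power of $\sigma$ that fixes $w$ and every zero and pole of $g$. It permutes the roots of $p$ in the residue field of $w$, so after passing to a further power we may assume that it fixes $\bar g$. Now $v(\tau(g))=v(g)$ for all $v\in\mathcal P$. Indeed, outside $\mathcal G$ both sides vanish, while on $\mathcal G$ the map $v\mapsto v\circ\tau$ fixes the zeros and poles of $g$ and permutes the other elements. By (a), $\gamma=\tau(g)/g$ is algebraic over $k$. Since $\tau$ fixes $\bar g$, we have $w(\gamma-1)>0$. But $w$ is trivial on $k(\gamma)$, so $\gamma=1$ and $\tau(g)=g$. Therefore the infinitely many elements $\tau^n(a)$ are all roots of the nonzero polynomial $p(t)-gq(t)\in K[t]$, a contradiction.
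\end{proof}

\begin{proposition}
\label{prop:inf}
If $K$ is finitely generated over $k$ and $\sigma$ has infinite order, then $D^*$ has a free subgroup of rank two.
\end{proposition}

\begin{proof}
Take $v$ as in Lemma \ref{lem:wander}, and take $b\in K$ with $v(b)=1$. After replacing $x$ and $\sigma$ by $x^m$ and $\sigma^m$ for a large $m$, we have $v(\sigma^n(b))=0$ for all $n\neq0$. Put $v_n=v\circ\sigma^{-n}$ for $n\in\Z$. Then $v_{n+1}(\sigma(f))=v_n(f)$, and the elements $c=\sigma(b)$ and $d=b/\sigma(b)$ satisfy \eqref{eq:cd}. For nonzero integers $i$ and $j$, equation \eqref{eq:comm} gives
\[
c^i(ydy^{-1})^j=c^i\sigma(d^j)+c^i\Delta(d^j)\,y^{-1}.
\]
By Lemma \ref{lem:crit}, the elements $c$ and $ydy^{-1}$ are free generators provided that $f:=c^i\Delta(d^j)$ never lies in $\Delta(K)$.

Among the $v_n$, the element $\Delta(d^j)=\sigma(d)^j-d^j$ has exactly two poles, both of order $|j|$. They are $v_1,v_2$ if $j>0$, and $v_0,v_1$ if $j<0$. Multiplication by $c^i$ changes the value of $v_1$ and of no other $v_n$. So $\min_n v_n(f)$ is negative and is attained exactly once.

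Suppose that $f=\sigma(u)-u$ with $u\in K$. Only finitely many $v_n(u)$ are nonzero, so $\mu=\min_nv_n(u)$ exists. We have $v_n(f)\ge\mu$ for all $n$, whence $\mu<0$. Let $r\le s$ be the first and last indices $n$ with $v_n(u)=\mu$. The corresponding indices for $\sigma(u)$ are $r+1$ and $s+1$, so $v_r(f)=v_{s+1}(f)=\mu$. Thus $\min_nv_n(f)$ is attained at least twice, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:aut} and \ref{thm:main}}
\label{sec:main}
It remains to deal with infinitely generated fields and with $\sigma$-derivations.

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Choose $a\in K$ with $\sigma(a)\neq a$, and write $a_n=\sigma^n(a)$. Suppose first that, for some $r\ge 1$, the element $a$ lies in both $L:=k(a_1,\ldots,a_r)$ and $k(a_{-r},\ldots,a_{-1})$. Then $L$ contains $a_0$ and $a_{r+1}$, so $\sigma(L)=L$, and Proposition \ref{prop:fin} or \ref{prop:inf} applies to $L(x;\sigma)$.

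Otherwise, replacing $x$ and $\sigma$ by their inverses if necessary, we have $a\notin k(a_1,a_2,\ldots)$. The words of length $n$ in $x$ and $ax$ are the elements $a_0^{\epsilon_0}\cdots a_{n-1}^{\epsilon_{n-1}}x^n$ with $\epsilon_i\in\{0,1\}$. These are linearly independent over $k$: a relation $A+a_0B=0$, with $A$ and $B$ involving only $a_1,\ldots,a_{n-1}$, forces $A=B=0$, and we apply $\sigma^{-1}$ and induct on $n$. Hence $U\mapsto x$, $V\mapsto ax$ defines, degree by degree, an embedding of the noncommutative power series ring $k\langle\!\langle U,V\rangle\!\rangle$ in the skew Laurent series ring $K((x;\sigma))\supseteq D$. In an alternating word in $1+U$ and $1+V$, choose a nonconstant term of each factor $(1+U)^i$ or $(1+V)^j$. The product of the chosen terms cannot cancel, since its monomial arises in only one way. So the word is not $1$, and $1+x$ and $1+ax$ are free generators.

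In all cases $D^*$ has a free subgroup $F$ of rank two. Taking the lowest term of a Laurent series is a homomorphism from $D^*$ to the metabelian group $K^*\rtimes\langle x\rangle$, so its kernel contains the second derived subgroup of $F$, which is free and non-abelian. An element of this kernel is $PQ^{-1}$, where $P,Q\in R$ have the same lowest term. Dividing $P$ and $Q$ on the right by that term shows that $PQ^{-1}$ is pro-unipotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Two standard changes of variable reduce this to Theorem \ref{thm:aut}. If $\sigma(a)\neq a$ for some $a\in K$, put $z=xa-ax=(\sigma(a)-a)x+\delta(a)$. Since $a$ commutes with $K$, we have $zf=\sigma(f)z$ for all $f\in K$. So $K(x;\sigma,\delta)=K(z;\sigma)$, and Theorem \ref{thm:aut} applies.

If $\sigma$ is the identity and $K(x;\sigma,\delta)$ is not commutative, choose $t\in K$ with $\delta(t)\neq0$. As $k$ is perfect, $t$ is transcendental over $k$. The element $s=t\delta(t)^{-1}x$ satisfies $ts=(s-1)t$. The monomials $s^it^j$ with $i,j\ge0$ have leading terms $t^{i+j}\delta(t)^{-i}x^i$, so they are linearly independent over $k$. Thus $K(x;\sigma,\delta)$ contains $k(s)(t;\tau)$, where $\tau(s)=s-1$, and Theorem \ref{thm:aut} applies again.
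\end{proof}

\end{document}
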